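\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\begin{document}

\title{Damping law of the trapped momentum-state lattice: a closed-form solution and the optimal coherence time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping of tunneling in a trapped, interacting momentum-state lattice is usually obtained by simulating the Gross-Pitaevskii equation (GPE) and fitting an exponential. We derive it analytically for a shallow trap and weak interactions. For two sites coupled by a smoothly switched Bragg field, we find the populations in closed form and prove an error bound for the full 3D GPE, without the rotating-wave approximation. The envelope is the overlap of two dressed clouds that separate as $t^3$. For an ideal gas it is $\exp[-(t/\tau)^6]$ with $\tau\propto\omega^{-5/6}$, where $\omega$ is the axial trap frequency. With interactions, $\tau$ rises with the atom number as $N^{1/15}$, peaks at order $\omega^{-6/7}$, and falls as $N^{-2/5}$. A chirp of the Bragg frequency raises it to order $\omega^{-1}$. We also solve the coupled GPEs of a finite chain with nonresonant levels, for which the optimum is of order $\omega^{-2/3}$.
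\end{abstract}

\maketitle

\section{Introduction}

Bragg transitions between the momentum orders of a condensate form a synthetic lattice whose links can be programmed one at a time \cite{Gadway,Meier}. Such lattices have been used to study disordered topological wires \cite{TAI}, self-trapping and Josephson dynamics \cite{An18,An21}. Their elementary process is the oscillation between two sites. It serves to calibrate the tunneling, and its damping shows how long the atoms follow the programmed Hamiltonian.

Chen, Xie, Gadway and Yan described this lattice with a 3D GPE that contains the trap and the inhomogeneous mean field \cite{Chen}. They fitted simulated oscillations to $e^{-t/\tau}\cos 2\tilde Jt$ and found that $\tau$ is sensitive to the axial trap, that it peaks at an intermediate atom number, and that $\tilde J$ is below the applied coupling. Related experiments have also been interpreted by simulation \cite{Katz,Guan,An21}. Katz \emph{et al.} noted that a strong drive suppresses Doppler dephasing because the group velocity vanishes at the band edge \cite{Katz}. Analytic results exist for free, noninteracting atoms \cite{Blakie}, for which Ferris \emph{et al.} obtained the envelope $(1+t^2/\tau^2)^{-1/4}$ \cite{Ferris}. We know of no corresponding law with both the trap and the interactions present.

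Here we derive such a law, prove it in the shallow-trap limit, and determine the order of the longest coherence time. We use two-scale expansions of the kind developed for nonlinear Bloch waves in Refs.~\cite{CMS,GMS,CS}. Those works start from fixed smooth envelopes. The condensate ground state develops a sharp edge in our limit, so additional estimates are needed. Section~\ref{model} sets up the model. Section~\ref{two} states and proves the two-state law and draws its consequences. Section~\ref{multi} treats longer chains, and Sec.~\ref{end} lists what remains open.

\section{The GPE model}\label{model}

We set $\hbar$, the laser wave number and the recoil energy to one, so the atomic mass is $1/2$. We write $D_z=-i\partial_z$, and $\|\cdot\|$ is the $L^2$ norm. With one resonant Bragg tone the GPE is
\begin{equation}\label{gpe}
i\partial_t\Psi=\big[H_0+2Jf(t/t_r)\cos(2z-4t)+U|\Psi|^2\big]\Psi .
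\end{equation}
Here $H_0=-\nabla^2+V$, $V=(\omega_x^2x^2+\omega_y^2y^2+\omega^2z^2)/4$, $U=8\pi(N-1)a_s\ge0$ and $\|\Psi\|=1$. The smooth function $f(s)$ rises from $0$ for $s\le0$ to $1$ for $s\ge1$. The population $P_n$ is the weight of the momenta with $|k_z-2n|<1$. Initially $\Psi$ is the positive ground state $\psi$, which obeys $H_0\psi+U\psi^3=\mu\psi$. We label the atom number by $\mu$ and put
\begin{equation}
R=\frac{2\sqrt\mu}{\omega},\qquad h=\frac{\omega}{2\mu}=\frac1{\sqrt\mu R}\le1 .
\end{equation}
Thus $R$ is the axial radius, and $h\to0$ is the Thomas-Fermi limit.

We let $\omega\to0$ at fixed $f$, $\omega_{x,y}/\omega$ and $J\in(0,1/2]$, with
\begin{equation}\label{range}
\mu\le\omega^p,\qquad t_r=\omega^{-\nu}.
\end{equation}
The exponents are fixed and satisfy $2/3<p<6/7$ and $0<\nu<(3p-2)/4$. This range extends from the ideal gas into the Thomas-Fermi regime, and it will turn out to contain the optimal atom number. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\omega$, $U$ and $t$, and $A\asymp B$ if both inequalities hold.

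By the harmonic potential theorem \cite{Dobson}, the trap keeps its form in a frame that follows a classical orbit. We choose the orbit with position $(2/\omega)\sin\omega t$ and momentum $\cos\omega t$. In this frame the initial state is $\psi e^{-iz}$ and the lattice is $2Jf\cos2\theta$, where
\begin{equation}\label{theta}
\theta=z+\int_0^tb\,ds,\qquad b(t)=-2(1-\cos\omega t).
\end{equation}
For $t\ge t_r$, a function $u(t,\mathbf r,\theta)$ evaluated at this $\theta$ solves the GPE if
\begin{gather}
i\partial_tu=\big[M(b+2D_z)+H_0+U|u|^2\big]u,\label{twoscale}\\
M(b)=D_\theta^2+bD_\theta+2J\cos2\theta .\nonumber
\end{gather}
Only odd harmonics of $\theta$ occur.

$M(0)$ is the Mathieu operator. Its potential has norm at most one, so two eigenvalues $E_\pm$ lie in $[0,2]$ and the others are at least $8$. The odd trial function $\sin\theta$ gives $E_-\le1-J$. In the even sector, $\cos\theta$ has mean energy $1+J$ and couples with strength $J$ to a complement on which $M\ge8$, so $E_+\ge1$. Hence $E_\pm$ are simple and $2E_\pm-E_\mp$ are not eigenvalues. Both facts persist for small $b$.

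Let $\chi_\pm(b)$ be the eigenfunctions, with real Fourier coefficients and $\theta$-average $\langle|\chi_\pm|^2\rangle=1$. Primes denote $b$-derivatives, so $\chi_\pm'\perp\chi_\pm$. Parity gives $E_\pm(b)=E_\pm(0)+\alpha_\pm b^2+O(b^4)$. Let $z_\pm>0$ be the coefficient of $e^{-i\theta}$ in $\chi_\pm(0)$; that of $e^{i\theta}$ is then $\pm z_\pm$. With $G_\pm=\langle|\chi_\pm|^4\rangle$ and $G_0=\langle|\chi_+\chi_-|^2\rangle$, taken at $b=0$ unless stated otherwise, we define
\begin{equation}
\begin{aligned}
\alpha&=\alpha_+-\alpha_-=1/J+O(J),\\
\beta&=G_++G_-+2G_0-3=1+O(J^2),\\
\gamma&=(G_--G_+)/2=J/4+O(J^3),\\
Z&=2z_+z_-=1+O(J^2).
\end{aligned}
\end{equation}
The expansions follow from the Mathieu series \cite{DLMF} and are not used in the proofs.

Both $\alpha$ and $\gamma$ are positive. At an open gap the band energies $E_\pm(b)+b^2/4$ have a nondegenerate minimum and maximum, respectively \cite{Eastham}, so $\alpha_+>-1/4>\alpha_-$. For $\gamma$, compare $f_-=|\chi_-(\theta)|$ and $f_+=|\chi_+(\pi/2-\theta)|$ on $(0,\pi/2)$. The Wronskian $f_+\partial_\theta f_--f_-\partial_\theta f_+$ vanishes at both ends. Its derivative is $f_+f_-$ times the decreasing factor $4J\cos2\theta+E_+-E_-$, so it is positive inside and $f_-/f_+$ increases. Since $E_+\ge2J$, $f_+$ is concave and increasing. Thus $f_-^2-f_+^2$ has zero mean and changes sign once, upward, while $f_-^2+f_+^2$ increases. Integrating their product gives $G_->G_+$.

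\section{Two-state oscillation}\label{two}

\subsection{Closed-form treatment}

The drive loads half of the atoms into each dressed state $\chi_\pm$. The trap then moves both clouds off the band edge by $b\simeq-\omega^2t^2$. Their group velocities $2E_\pm'(b)$ differ, and they are displaced by
\begin{equation}
d_\pm(t)=-\tfrac43\alpha_\pm\omega^2t^3 .
\end{equation}
Their separation is $d_--d_+=2R(t/T)^3$, where
\begin{equation}
T=\Big(\frac{3R}{2\alpha\omega^2}\Big)^{1/3}=\frac1\omega\Big(\frac{3\sqrt\mu}{\alpha}\Big)^{1/3}.
\end{equation}
We will show that the envelopes are governed by
\begin{equation}\label{transport}
i\partial_ta_\pm=\big[\dot d_\pm D_z+V+U(G_\pm|a_\pm|^2+2G_0|a_\mp|^2)\big]a_\pm ,
\end{equation}
with $a_\pm(0)=\psi/\sqrt2$. These equations translate the densities rigidly, $n_\pm=\frac12\psi^2(\mathbf r-d_\pm\mathbf e_z)$. Their solution is $a_\pm=\sqrt{n_\pm}\,e^{-iS_\pm}$ with
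\begin{equation}\label{phase}
S_\pm(\mathbf r,t)=\int_0^t\big[V+U(G_\pm n_\pm+2G_0n_\mp)\big]ds ,
\end{equation}
where the integrand is taken at time $s$ and position $\mathbf r-[d_\pm(t)-d_\pm(s)]\mathbf e_z$. The overlap of the two clouds is
\begin{equation}\label{overlap}
\mathcal C(t)=2\int d\mathbf r\,\sqrt{n_+n_-}\;e^{-i(S_+-S_-)} .
\end{equation}

Our main result is the following. \emph{Fix any $C_0>0$ and let $t_*=C_0\min(T,1/\mu)$. For all small $\omega$, all $U\ge0$ allowed by Eq.~(\ref{range}) and all $t\in[t_r,t_*]$, the solution of Eq.~(\ref{gpe}) satisfies}
\begin{equation}\label{main}
\Big|P_0-P_1-Z\,\mathrm{Re}\big[e^{-i\Theta(t)}\mathcal C(t)\big]\Big|\lesssim\omega^{1/7}.
\end{equation}
\emph{Here $\dot\Theta=E_+(b)-E_-(b)$, and $\Theta(t_r)$ depends only on $J$, $f$ and $t_r$.}

\subsection{Proof of the error bound}

Throughout the time window,
\begin{equation}\label{window}
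\mu t_*\lesssim1,\quad \omega^2t_*^3\lesssim R,\quad
\omega t_*\lesssim\min(\mu^{1/6},h)\lesssim\omega^{1/7}.
\end{equation}
In particular $|b|\lesssim\omega^{2/7}$.

\emph{Step 1: the ground state.} Put $W=(1+r^2/R^2)^{1/2}$ and $\Lambda=[1+\ln(1/h)]^{1/2}$. Define $K_j$ by $R^jK_j=\Lambda$, $h^{-2/3}$, $h^{-4/3}$ for $j=1,2,3$, and $R^jK_j=\Lambda h^{2-j}$ for $j\ge4$. We call a function $a$ \emph{regular} if, for each $j\ge1$,
\begin{equation}
\|a\|_\infty\lesssim R^{-3/2},\quad\|W^ja\|\lesssim1,\quad\|\nabla^ja\|\lesssim K_j .
\end{equation}
We claim that $\psi$ is regular and that
\begin{equation}\label{tf}
U\lesssim\mu R^3,\qquad\big|U\psi^2/\mu-(1-V/\mu)_+\big|\lesssim h^{2/3}.
\end{equation}
The power $h^{2/3}$ is that of the familiar boundary layer \cite{GP}.

Suppose first that $h$ is bounded below. The maximum principle gives $U\psi^2\le\mu$. In the variable $\mathbf r/R$, the eigenvalue equation then bounds $\psi$ in the domain of the harmonic oscillator, and hence in $L^\infty$. From $\|W\psi\|\lesssim1$ we get $\int\psi^4\gtrsim R^{-3}$, and $U\int\psi^4\le\mu$ bounds $U$. Iterating the equation gives the higher norms.

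For small $h$, use the variable $\mathbf X=\sqrt\mu\,\mathbf r$ and put $\eta^2=U\psi^2/\mu$, $c=1-V/\mu$ and $\lambda=h^{1/3}$. Then
\[
\nabla^2\eta=(\eta^2-c)\eta,\qquad|\nabla c|^2+|\nabla^2c|\lesssim h^2(1+|c|).
\]
On any ball of radius $1/\lambda$, $c_+$ varies by $O(\lambda^2)$. Let $\varrho$ be the distance from its center.

For $g=1-\lambda^2\varrho^2$, the maximum of $g\eta$ obeys $g^2(\eta^2-c)\le2|\nabla g|^2-g\nabla^2g\le14\lambda^2$. This bounds $\eta$ at the center from above. For $g=\sin(\pi\lambda\varrho)/(\pi\lambda\varrho)$, the maximum of $g/\eta$ obeys $\eta^2\ge c-\pi^2\lambda^2$, and $\eta$ at the center is at least as large as at that point. Hence $|\eta^2-c_+|\lesssim\lambda^2$ everywhere.

Fix a large constant $c_0$. Where $|c|\le2c_0\lambda^2$, interior elliptic estimates on these balls give $|\nabla^j\eta|\lesssim\lambda^{j+1}$. Where $|c|\ge c_0\lambda^2$, the difference $\eta_1=\eta-\sqrt{c_+}$ solves
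\[
(-\nabla^2+Y)\eta_1=\nabla^2\sqrt{c_+},\qquad Y\ge|c|.
\]
Here $Y=\eta(\eta+\sqrt c)$ for $c>0$ and $Y=\eta^2-c$ for $c<0$. The source is $O(h^2c^{-3/2})$ inside the cloud and zero outside. For any given $n$ and large enough $c_0$, $(-\nabla^2+Y)|c|^{-n}\ge\frac12|c|^{1-n}$. The maximum principle therefore gives $|\eta_1|\lesssim h^2c^{-5/2}$ inside and $|\eta_1|\lesssim\lambda(\lambda^2/|c|)^n$ outside.

By interior estimates on balls of radius $|c|^{-1/2}$, each derivative multiplies these bounds by $|c|^{1/2}$. Adding the derivatives of $\sqrt c$, we obtain inside the cloud
\[
|\nabla\eta|\lesssim hc^{-1/2},\qquad|\nabla^j\eta|\lesssim h^2c^{(j-5)/2}\quad(j\ge2).
\]
We now integrate, using $d\mathbf X\lesssim h^{-3}(1+|c|)^{1/2}dc$. This gives $\|\eta\|^2\asymp h^{-3}$, that is, $U\asymp\mu R^3$, and the weighted bounds. It also gives $\|\nabla^j\eta\|/\|\eta\|\lesssim h\Lambda$, $h^{4/3}$, $h^{5/3}$ and $h^2\Lambda$ for $j=1$, $2$, $3$ and $j\ge4$. Returning to $\mathbf r$ proves the claim.

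Every regular function also satisfies, for $j\ge1$, $l\ge0$ and any fixed small $\kappa>0$,
\begin{equation}\label{derived}
\begin{gathered}
\|\nabla^ja\|_\infty\lesssim\mu^{j/2}R^{-3/2},\\
\|W^l\nabla^ja\|\lesssim\mu^{(j-1)/2}\delta,\qquad\delta=\mu+h^{-\kappa}/R .
\end{gathered}
\end{equation}
The first line follows from $\|g\|_\infty^2\lesssim\|\nabla g\|\|\nabla^2g\|$. For the second we use, for any length $\ell\le R$ and $0\le i\le j$,
\begin{equation}\label{interp}
\|W^{j-i}(\ell\nabla)^ia\|\lesssim\|a\|_{j,\ell}\equiv\|(\ell\nabla)^ja\|+\|W^ja\| .
\end{equation}
This is the usual interpolation inequality, applied on cubes of side $\ell/W$. Taking $\ell=\mu^{-1/2}$ gives $\|W^l\nabla^ja\|\lesssim\mu^{j/2}$ for all $l$. We combine this with $K_j\lesssim\mu^{j/2}h\Lambda$ through $\|W^lg\|\le\|g\|^{1-1/n}\|W^{ln}g\|^{1/n}$, and take $n$ large.

\emph{Step 2: a comparison estimate.} Consider a finite system
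\begin{equation}\label{general}
i\partial_ta=\big[\mathsf H+B(t)D_z+Q(t,D)+V\big]a+U\mathcal N(t,a)
\end{equation}
on an interval with $\mu t_*\lesssim1$, where $a(0)$ is $\psi$ times a unit vector. Here $\mathsf H$ is a constant Hermitian matrix, and $B$ is real and diagonal with $\int|B|dt\lesssim R$. The diagonal matrix $Q$ consists of real quadratic forms in $D=-i\nabla$, and $\mathcal N$ is a homogeneous cubic in $(a,\bar a)$. Both have bounded coefficients. We prove two statements.

(i) A solution with $\|a\|_\infty\lesssim R^{-3/2}$ is regular.

(ii) Suppose that a regular $\tilde a$ solves Eq.~(\ref{general}) up to a residual $\mathcal R$, with
\begin{equation}\label{crit}
\|\tilde a(0)-a(0)\|+\int_0^{t_*}\!\|\mathcal R\|dt\le\varepsilon,\qquad\frac{\varepsilon^5\Lambda^3}{h^6}\to0 .
\end{equation}
Then $a$ exists up to $t_*$, is regular, and obeys $\|a-\tilde a\|\lesssim\varepsilon$.

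For (i), take $\ell=K_j^{-1/j}$, so that $\mu^{-1/2}\lesssim\ell\le R$ and $\|a(0)\|_{j,\ell}\lesssim1$. By Eq.~(\ref{interp}), the commutators $[V,(\ell\nabla)^j]$, $[Q,W^j]$ and $[BD_z,W^j]$ make this norm grow at rates $O(\omega^2R\ell)$, $O(R^{-1}\ell^{-1})$ and $O(|B|/R)$. The first two are $O(\mu)$. By the Moser product inequality, the cubic term adds a rate $O(U\|a\|_\infty^2)=O(\mu)$. Gronwall's inequality gives (i).

For (ii), work on the interval where $R^{3/2}\|a\|_\infty$ exceeds the bounds for $\tilde a$ and $\psi$ by at most one. There (i) holds, and Gronwall's inequality in $L^2$ gives $\|a-\tilde a\|\lesssim\varepsilon$. The Gagliardo-Nirenberg inequality $\|g\|_\infty\lesssim\|g\|^{5/8}\|\nabla^4g\|^{3/8}$ then yields
\[
R^{3/2}\|a-\tilde a\|_\infty\lesssim(\varepsilon^5\Lambda^3h^{-6})^{1/8}\to0 .
\]
By continuity the interval extends to $t_*$.

\emph{Step 3: envelopes with dispersion.} Let $A_\pm(0)=\psi/\sqrt2$ and
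\begin{equation}\label{env}
i\partial_tA_\pm=\big[2E_\pm'D_z+2E_\pm''D_z^2+H_0\big]A_\pm+U\mathcal N_\pm .
\end{equation}
Here $\mathcal N_\pm=(G_\pm|A_\pm|^2+2G_0|A_\mp|^2)A_\pm$, and all coefficients are evaluated at $b(t)$. By Eq.~(\ref{window}), both Eq.~(\ref{transport}) and Eq.~(\ref{env}) have the form (\ref{general}). The explicit $a_\pm$ are regular by (i). Their residual in Eq.~(\ref{env}) is $O(K_2+\omega^4t^4K_1+\mu\omega^2t^2)$, so
\[
\varepsilon\lesssim\omega t_*h^{1/3}+(\omega t_*)^2\Lambda\lesssim\omega t_*h^{1/3}.
\]
Since $\omega t_*\lesssim h$, we have $\varepsilon^5\Lambda^3h^{-6}\lesssim(\omega t_*)^{1/2}h^{1/6}\Lambda^3\to0$. By (ii), the $A_\pm$ are regular and
\begin{equation}\label{Aa}
\|A_\pm-a_\pm\|\lesssim\omega t_* .
\end{equation}

\emph{Step 4: an approximate solution of the GPE.} Let $\dot\Theta_\pm=E_\pm(b)$, $X_\pm=\chi_\pm+2\chi_\pm'D_z+2\chi_\pm''D_z^2$, and
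\[
u_0=\sum_\pm e^{-i\Theta_\pm}X_\pm A_\pm,\qquad v=\sum_\pm e^{-i\Theta_\pm}\chi_\pm A_\pm .
\]
Insert $u_0$ into Eq.~(\ref{twoscale}) and subtract the right side from the left. The Taylor expansion of $M\chi_\pm=E_\pm\chi_\pm$ about $b$ leaves only terms with $D_z^3A_\pm$ or $D_z^4A_\pm$, which are $O(\mu\delta)$ by Eq.~(\ref{derived}). The commutators $[X_\pm,V]A_\pm$ are $O(\omega^2R)=O(\mu/R)$. Since $|\dot b|\lesssim\mu$, every term that contains $U$ or $\dot b$ together with a derivative of $A_\pm$ is also $O(\mu\delta)$. What remains is
\begin{multline*}
\sum_\pm e^{-i\Theta_\pm}\big(i\dot b\chi_\pm'A_\pm+U\chi_\pm\mathcal N_\pm\big)-U|v|^2v\\
=\sum_\Phi e^{-i\Phi}F_\Phi ,
\end{multline*}
where $\Phi$ runs over $\Theta_\pm$ and $2\Theta_\pm-\Theta_\mp$.

By the choice of $\mathcal N_\pm$, and because $\chi_\pm'\perp\chi_\pm$, the coefficient $F_{\Theta_\pm}$ is orthogonal to $\chi_\pm$. The other two frequencies lie outside the spectrum of $M(b)$. We can therefore cancel this sum by adding
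\begin{equation}\label{corr}
u_1=\sum_\Phi e^{-i\Phi}\big[M(b)-\dot\Phi\big]^{-1}F_\Phi=O(\mu).
\end{equation}
We have $\|\partial_tA_\pm\|\lesssim\delta$ and $|\ddot b|\lesssim\mu^2$. The slow time derivatives of $u_1$, the terms $D_zD_\theta u_1$ and $H_0u_1$, and the change in the cubic term are thus all $O(\mu\delta)$. So $u_0+u_1$ has residual $O(\mu\delta)$.

During the switch-on we use instead $\psi(\mathbf r)g(t,\theta)$, where $i\partial_tg=(D_\theta^2+2Jf\cos2\theta)g$ and $g(0)=e^{-i\theta}$. All Sobolev norms of $g$ stay bounded, because $f$ has total variation one. Here $|b|\le\omega^2t_r^2\lesssim\mu$, so the residual is $O(\delta)$.

We join the two pieces with the adiabatic theorem \cite{Nenciu}. It states that, for a smooth switching of duration $t_r$ that is flat at both ends, the amplitude to leave an isolated simple eigenstate is $O(t_r^{-n})$ for every $n$. Applied in each parity sector, it gives
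\[
g(t_r)=2^{-1/2}\sum_\pm e^{-i\Theta_\pm(t_r)}\chi_\pm(0)+O(t_r^{-n}).
\]
By interpolation this holds in every Sobolev norm, and it fixes the constants $\Theta_\pm(t_r)$. Since $A_\pm(t_r)-A_\pm(0)=O(t_r\delta)$, the two pieces differ at $t_r$ by $O(t_r\delta)$.

Each term above is a finite sum of smooth functions of $\theta$ times functions of $\mathbf r$. By Eq.~(\ref{derived}), the bounds therefore survive the substitution (\ref{theta}) and the application of $W$, $\partial_z$ and $\mu^{-1/2}\nabla_\perp$.

\emph{Step 5: stability and readout.} Let $H_\perp$ and $V_\perp$ be the transverse parts of $H_0$ and $V$, and put
\[
\mathcal L=3+D_z^2+bD_z+\tfrac14\omega^2z^2+2Jf\cos2\theta+H_\perp/\mu .
\]
Its axial and transverse parts are positive and commute. Hence
\begin{multline*}
\|\mathcal Lw\|\asymp\|w\|+\|\partial_z^2w\|+\|\omega^2z^2w\|\\
+\mu^{-1}\big(\|\nabla_\perp^2w\|+\|V_\perp w\|\big).
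\end{multline*}
Sobolev's inequality in the variables $(\sqrt\mu x,\sqrt\mu y,z)$ gives $\|w\|_\infty\lesssim\sqrt\mu\|\mathcal Lw\|$. If $H$ is the linear Hamiltonian in the moving frame, then
\[
\partial_t\mathcal L+i[H,\mathcal L]=2J(\partial_tf)\cos2\theta+\dot bD_z-\tfrac12b\omega^2z .
\]
Relative to $\mathcal L$ this is $O(|\partial_tf|+|\dot b|+\omega|b|)$, which has a bounded time integral.

Let $w$ be the exact solution minus the approximation of Step 4. In the rescaled variables, that approximation and its first two derivatives are bounded by $O(R^{-3/2})$. As long as $\|\mathcal Lw\|\le\delta_0\equiv\mu^{-1/2}R^{-3/2}$, the product rule in $H^2$ bounds the difference of the cubic terms by $O(\mu)\|\mathcal Lw\|$ in the same norm. Gronwall's inequality then gives $\|\mathcal Lw\|\lesssim t_r\delta$.

By Eq.~(\ref{range}), $\mu R\lesssim\omega^{(3p-2)/2}$, so $\delta\lesssim\omega^{-\kappa}/R$. For small enough $\kappa$,
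\[
t_r\delta/\delta_0\lesssim\omega^{-\nu-\kappa}\sqrt{\mu R}\to0 .
\]
The bound therefore holds up to $t_*$. As $R\gtrsim\omega^{-1/2}$, we also have $t_r\delta\lesssim\omega^{1/7}$. With Eq.~(\ref{Aa}), this shows that in the moving frame
\begin{equation}
\Big\|\Psi-\sum_\pm e^{-i\Theta_\pm}\chi_\pm(0)\,a_\pm\Big\|\lesssim\omega^{1/7}.
\end{equation}

Discarding the components of $a_\pm$ with $|k_z|>1/2$ costs $O(K_1)$ in norm. The harmonics $e^{-i\theta}$ and $e^{i\theta}$ are then the only ones in the windows of $P_0$ and $P_1$, respectively. Up to $O(\omega^{1/7})$,
\[
P_{0,1}=\big\|z_+e^{-i\Theta_+}a_+\pm z_-e^{-i\Theta_-}a_-\big\|^2 .
\]
Subtracting gives Eq.~(\ref{main}) with $\Theta=\Theta_+-\Theta_-$. This completes the proof.

\subsection{Dependence on the trap and the atom number}\label{param}

The phase $\Theta$ advances at a rate of order one, whereas $|\dot{\mathcal C}|\lesssim\delta\to0$. Thus $Z|\mathcal C|$ is the envelope of the signal. We define $\tau$ as the first time at which $|\mathcal C|=1/e$.

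For $U=0$ we have $\mu t_*\to0$, so the phases $S_\pm$ drop out. The ground state is Gaussian, and its translates have overlap $\exp[-\omega(d_--d_+)^2/8]$. Hence
\begin{equation}
|\mathcal C|=e^{-(t/\tau_0)^6}+o(1),\qquad\tau_0=\Big(\frac9{2\alpha^2}\Big)^{1/6}\omega^{-5/6}.
\end{equation}
Dephasing from the initial momentum width alone \cite{Ferris} would take a time of order $1/\omega$. The trap separates the dressed clouds before then.

For $h\to0$, Eq.~(\ref{tf}) and the weighted bounds allow us to insert the Thomas-Fermi profile in Eq.~(\ref{overlap}), with error $o(1)$. Put $\xi=(t/T)^3$, $\sigma=\mu t$ and $\bar d=(d_++d_-)/(2R)$. Let $\boldsymbol\rho$ be the position relative to the midpoint of the clouds, in units of the three Thomas-Fermi radii, and let $q=1-\rho^2-\xi^2$. Then $2Un_\pm/\mu=q\mp2\xi\rho_z$ where the clouds overlap.

In Eq.~(\ref{phase}), each cloud samples the profile of the other at $\boldsymbol\rho\pm\xi[1-2(s/t)^3]\mathbf e_z$. By convexity this point stays in the unit ball, so the integrands are polynomials. The time averages of $(s/t)^3$ and $(s/t)^6$ are $1/4$ and $1/7$. The contributions to $(S_+-S_-)/\sigma$ are therefore $3\xi\rho_z+3\bar d\xi/7$ from the trap, $-\gamma q-(G_++G_-)\xi\rho_z$ from the self-interaction, and $-2G_0\xi\rho_z$ from the cross-interaction. With $d\boldsymbol\rho=\pi\,dq\,d\rho_z$ we obtain $\mathcal C=e^{-3i\sigma\bar d\xi/7}F(\xi,\sigma)+o(1)$, where
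\begin{multline}\label{F}
F(\xi,\sigma)=\frac{15}4\int_0^{1-\xi}d\rho_z\,\cos(\beta\sigma\xi\rho_z)\\
\times\int_{2\xi\rho_z}^{1-\xi^2-\rho_z^2}dq\,\sqrt{q^2-4\xi^2\rho_z^2}\;e^{i\gamma\sigma q}
\end{multline}
for $\xi<1$, and $F=0$ otherwise. At a given $J$, the atom number, the scattering length and the three trap frequencies thus enter the shape of the envelope only through $\mu T$. For $\mu T\to\infty$ at fixed $\sigma$, the overlap reduces to
\begin{equation}\label{F0}
F(0,\sigma)=\frac{15}4\int_0^1q\sqrt{1-q}\;e^{i\gamma\sigma q}dq ,
\end{equation}
which decays as $\sigma^{-3/2}$ because $\gamma>0$.

We now show that, uniformly over the range (\ref{range}),
\begin{equation}\label{law}
\tau\asymp\min(T,1/\mu).
\end{equation}
For $t\le T$, dropping $S_\pm$ changes $\mathcal C$ by $O(\mu t)$. By Step 1, the profiles $R^{3/2}\psi(R\,\cdot)$ form a precompact set in $L^2$. The overlap of their translates therefore tends to one uniformly as $t/T\to0$, which gives the lower bound.

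For the upper bound, use $d_--d_+\le|z-d_+|+|z-d_-|$ and $\|z\psi\|\le R$. The Cauchy-Schwarz inequality gives $|\mathcal C|\le(T/t)^3$, so $\tau\le e^{1/3}T$. Finally, along any sequence with $\mu T\to\infty$ we have $h\to0$, and Eq.~(\ref{F0}) shows that $\mu\tau$ stays bounded. This proves Eq.~(\ref{law}). It also shows that $\tau$ lies inside the window of Eq.~(\ref{main}) when $C_0$ is large enough.

Since $T\propto\mu^{1/6}/\omega$, the optimum within this range is
\begin{equation}\label{opt}
\tau_{\max}\asymp\omega^{-6/7},\quad\text{at }\mu\asymp\omega^{6/7},\quad Na_s\asymp\omega^{-6/7}.
\end{equation}
In the Thomas-Fermi regime $\mu\propto N^{2/5}$, so $\tau$ grows as $N^{1/15}$ below the optimum and falls as $N^{-2/5}$ above it. A larger cloud takes longer to pull apart, but its mean field dephases it faster. This establishes a maximum of the kind seen numerically in Ref.~\cite{Chen} and gives the order of its position and height.

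The initial slope of $\arg\mathcal C$ gives the effective tunneling rate,
\begin{equation}
2\tilde J=E_+(0)-E_-(0)-\gamma U\!\int\psi^4d\mathbf r .
\end{equation}
For small $J$ in the Thomas-Fermi regime, $\tilde J/J\simeq1-J^2/64-\mu/14$. The last term is the trap average of the known screening of a lattice by the mean field \cite{Choi}. The two-site rotating-wave equations of Ref.~\cite{Chen} have $G_+=G_-=3/2$. They therefore miss both this shift and the decay (\ref{F0}).

\subsection{Longer coherence with a chirped drive}

Atom gravimeters chirp the laser frequency to follow the falling atoms \cite{Peters}. In the same spirit, let the Bragg frequency be $4\cos\omega t$, so that $4t$ in Eq.~(\ref{gpe}) becomes $(4/\omega)\sin\omega t$. The lattice is then at rest in the moving frame, and $b\equiv0$. We count $P_{0,1}$ in windows that follow the peaks at $k_z=\cos\omega t\mp1$.

The condition $\omega^2t_*^3\lesssim R$ was needed only to control the drift, which is now absent. Equation~(\ref{main}) thus holds with $d_\pm=0$ whenever $\mu t_*\lesssim1$ and $\omega t_*\to0$, with error $O(\omega t_*+\omega^{1/7})$. For all $\omega\ll\mu\le\omega^p$ the overlap is then given by Eq.~(\ref{F0}), and $\tau\asymp1/\mu$. The coherence time keeps growing as $N$ is lowered past the optimum (\ref{opt}).

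For $U=0$ we can reach $t_*=C_0/\omega$. Equation~(\ref{env}) is then linear and $h\asymp1$, so the estimate in (i) gives regularity directly. Steps 4 and 5 apply with $A_\pm$ kept in place of $a_\pm$, and $\mathcal C=2\int\bar A_-A_+$. The axial Hamiltonians are $\pm s_\pm^2D_z^2+\omega^2z^2/4$, with $s_\pm=|1+4\alpha_\pm|^{1/2}$.

Each axial wave function remains a Gaussian, proportional to $\zeta_\pm^{-1/2}\exp(i\pi_\pm z^2/2\zeta_\pm)$. Here $(\zeta_\pm,\pi_\pm)$ is the classical orbit that starts from $(1,i\omega/2)$. The Gaussian integral gives $|\mathcal C|^{-2}=|\bar\zeta_-\pi_+-\bar\pi_-\zeta_+|/\omega$. Writing $\mathsf c,\mathsf s$ for the cosine and sine of $s_+\omega t$, and $\mathsf C,\mathsf S$ for the hyperbolic cosine and sine of $s_-\omega t$, we find
\begin{multline}
|\mathcal C|^{-4}=\Big[\mathsf{Cc}+\frac{s_+^2-s_-^2}{2s_+s_-}\mathsf{Ss}\Big]^2\\
+\Big[\frac{s_+^2+1}{2s_+}\mathsf{Cs}+\frac{s_-^2-1}{2s_-}\mathsf{Sc}\Big]^2 .
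\end{multline}
This depends on $\omega$ and $t$ only through $\omega t$. The overlap tends to zero, because the lower cloud has negative mass and spreads exponentially while the upper one breathes periodically. Hence $\tau\propto1/\omega$, which exceeds the optimum (\ref{opt}) by a factor of order $\omega^{-1/7}$.

\section{Multiple-state transport}\label{multi}

For a finite chain we start from the rotating-wave coupled GPEs of Ref.~\cite{Chen},
\begin{multline}\label{chain}
i\partial_t\varphi_n=(H_0+4nD_z)\varphi_n+(\mathsf H\varphi)_n\\
+U\Big(2\sum_l|\varphi_l|^2-|\varphi_n|^2\Big)\varphi_n ,
\end{multline}
with a sudden start, $\varphi_n(0)=\delta_{n0}\psi$. The fixed tight-binding matrix $\mathsf H$ may include site energies. In this section $E_j$ and $\chi_j$ are its eigenvalues and unit eigenvectors.

We assume that $E_i+E_j=E_k+E_l$ only if $\{i,j\}=\{k,l\}$. This holds for almost every choice of site energies. Indeed, the product of all nontrivial differences is a polynomial in the site energies, and it is nonzero when they are widely and generically spaced. Define
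\begin{gather*}
c_j=\overline{\chi_j(0)},\qquad v_j=4\sum_nn|\chi_j(n)|^2,\\
G_{jl}=2-(2-\delta_{jl})\sum_n|\chi_j(n)\chi_l(n)|^2 .
\end{gather*}
The analog of Eq.~(\ref{transport}) is a system of the type studied in Ref.~\cite{GMS},
\begin{equation}\label{chainenv}
i\partial_ta_j=\Big[v_jD_z+V+U\sum_lG_{jl}|a_l|^2\Big]a_j .
\end{equation}
Its solution is $a_j=c_j\psi(\mathbf r-v_jt\mathbf e_z)e^{-iS_j}$. Here $S_j$ is the integral of $V+U\sum_lG_{jl}|a_l|^2$ over $0\le s\le t$ along the line $\mathbf r-v_j(t-s)\mathbf e_z$.

\emph{As $\omega\to0$, uniformly for $\mu\le\omega^{3/5}$ and $t\le t_*=C_0\min(R,1/\mu)$,}
\begin{equation}\label{chainmain}
\Big\|\varphi-\sum_je^{-iE_jt}\chi_ja_j\Big\|\to0 .
\end{equation}

To prove this, note that Eqs.~(\ref{chain}) and (\ref{chainenv}) both have the form (\ref{general}), so the $a_j$ are regular by (i). Insert the sum into Eq.~(\ref{chain}). Apart from a kinetic term $O(K_2)$, the residual is a finite sum of terms $e^{-iEt}F_E$, each linear in $D_za$ or cubic in $a$. The nonresonance condition and the choice of $v_j$ and $G_{jl}$ make $F_E$ orthogonal to the kernel of $\mathsf H-E$.

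As in Eq.~(\ref{corr}), we add $\sum_Ee^{-iEt}(\mathsf H-E)^{-1}F_E=O(\delta)$. By Eq.~(\ref{derived}), the result is regular and has residual $O(K_2+\mu\delta)$. Hence
\[
\varepsilon\lesssim\omega t_*h^{1/3}+\mu+h^{1-\kappa}\sqrt\mu .
\]
The first term satisfies Eq.~(\ref{crit}) as in Step 3, since $\omega t_*\lesssim\min(\sqrt\mu,h)$. The other two satisfy it because $\mu\le\omega^{3/5}$ implies $h\gtrsim\mu^{2/3}$. Statement (ii) now gives Eq.~(\ref{chainmain}).

The populations $P_n=\|\varphi_n\|^2$ are thus sums of tight-binding beats, each multiplied by an explicit overlap $\int\bar a_la_j$. Put $g_j=\sum_lG_{jl}|c_l|^2$, and consider a beat with $c_jc_l\ne0$, $v_j\ne v_l$ and $g_j\ne g_l$. The proof of Eq.~(\ref{law}) applies to its normalized overlap, with $2R/(|v_j-v_l|t)$ in place of $(T/t)^3$ and $g_l-g_j$ in place of $\gamma$. Its coherence time is
\begin{equation}
\tau_{jl}\asymp\min(R,1/\mu).
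\end{equation}
The optimum is of order $\omega^{-2/3}$ and occurs at $\mu\asymp\omega^{2/3}$. It is shorter than that of the resonant pair because these modes have different velocities from the start.

\section{Conclusion and outlook}\label{end}

We have replaced the fitted exponential for the two-state oscillation by the explicit law (\ref{main}), proved for the 3D GPE starting from its true ground state. The damping comes from the trap-induced separation of the two dressed clouds and from the difference between their mean-field energies. The best coherence time in the range considered is of order $\omega^{-6/7}$, and a chirp raises it to order $\omega^{-1}$. For the beats of a nonresonant chain the optimum is of order $\omega^{-2/3}$.

These are asymptotic results within mean-field theory. We have not evaluated the error constants or compared with simulations. The rubidium parameters typical of Ref.~\cite{Chen}, $\omega\approx0.02$ and $\mu\approx0.5$, lie outside the range (\ref{range}). The two-state proof also needs a smooth switch-on, since a sudden one populates higher bands. Collisions into empty modes \cite{Katz,Ferris} would add a further loss of contrast.

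The uniform and Su-Schrieffer-Heeger chains violate the nonresonance condition because their spectra are symmetric. Their envelopes exchange atoms by four-wave mixing, and their damping law remains to be found, as does that of the self-trapped regime.

\end{document}
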